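\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\e}{{\epsilon}}

\begin{document}
\title[Finiteness of strongly $s$-regular quadratic forms]{A short proof of the finiteness theorem for strongly $s$-regular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is strongly $s$-regular if its representation numbers at the squares obey a product formula of Hurwitz type. Kim and Oh proved that such forms fall into finitely many isometry classes once the rank $k\ge 2$ and the least nonzero represented square are prescribed. We give a short proof of their theorem. For $k\ge 3$ it is a pigeonhole argument, and for $k=2$ it is a count of divisors followed by Siegel's theorem on $L$-values. The proof also shows that the rank need not be prescribed.
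\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x_1,\dots,x_k)=\sum_{1\le i\le j\le k}a_{ij}x_ix_j \quad (a_{ij}\in\z)
$$
be a positive definite quadratic form, and let $r(n,f)$ count the solutions of $f(x)=n$ in $\z^k$. For certain forms the values of $r(\cdot,f)$ at the squares are given by a simple product. The classical example, stated by Hurwitz and proved in full by Olds \cite{ol}, is
$$
r(n^2,x^2+y^2+z^2)=6\prod_{p^{\mu}\parallel n,\ p>2}\left[\frac{p^{\mu+1}-1}{p-1}-\left(\frac{-1}p\right)\frac{p^{\mu}-1}{p-1}\right].
$$
Cooper and Lam \cite{cl} conjectured formulas of this kind for a list of diagonal ternary forms, and the proof of their conjecture was completed by Kim and Oh \cite{ko1}. A form that obeys such a formula at all odd primes not dividing its discriminant is called {\it strongly $s$-regular} (see Definition \ref{def}).

Write $m_s(f)$ for the least positive integer whose square is represented by $f$. After the ternary case \cite{ko2} and the quaternary case \cite{kkm} had been settled, Kim and Oh \cite{ko} proved the following theorem: {\it for all integers $k\ge2$ and $m\ge1$, the strongly $s$-regular forms $f$ of rank $k$ with $m_s(f)=m$ lie in finitely many isometry classes.} For $k=2$, they introduce a weaker regularity condition and apply the local classification of binary forms, Watson transformations, composition, genus theory and the representation of primes by forms. This reduces the problem to the finiteness of binary genera of class number one. For $k\ge3$, they show that the representations of $m^2p^2$ cannot all lie in a hyperplane when $p$ is a large prime not dividing the discriminant. The points on the hyperplane are counted by Minkowski reduction if the hyperplane section has large discriminant, and by bounds for Fourier coefficients of modular forms otherwise.

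The purpose of this article is to prove the same theorem without these tools (Theorems \ref{binary} and \ref{main}). For $k\ge 3$ we keep the plan of \cite{ko}, but both counts are replaced by one observation: a representation of $m^2p^2$ that is nonzero modulo $p$ is determined by the line it spans modulo $p$ together with its residue modulo $2m+1$. For $k=2$ we compute one Gram determinant and apply Siegel's theorem; the finiteness of binary genera of class number one is then a consequence rather than an ingredient. We also obtain a bound for the rank in terms of $m$ alone, which does not seem to have been noticed before (Corollary \ref{allranks}).

The observation above has several precedents. The closest is in \cite[Section 3]{kkm}, where Kim bounds the number of representations of $m^2p^2$ by a ternary form using the Hecke operator $T(p^2)$. Sorting vectors by isotropic lines modulo $p$ is the idea behind Kneser's neighbors \cite{kn}, and congruences for the inner product of vectors that are proportional modulo $p$ were used for counting by Blomer and Maga \cite{bm}. Separating short vectors by their residues goes back to Minkowski (see also \cite{bhw}). In the binary case, playing a shortage of split primes against a lower bound for an $L$-value is familiar from the study of idoneal numbers (see, for example, \cite{we}).

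From now on we work with lattices. A {\it $\z$-lattice} is a free $\z$-module $L=\z x_1+\dots+\z x_k$ with a positive definite symmetric bilinear form $B$ such that $Q(x)=B(x,x)$ is an integer for every $x\in L$. Thus $2B(x,y)\in\z$ for $x,y\in L$. We do not need to assume that $Q$ is primitive. The discriminant of $L$ is the positive integer $dL=\det(2B(x_i,x_j))$, and a sublattice of index $j$ has discriminant $j^2dL$. The numbers $r(n,L)$ and $m_s(L)$ are those of the form $Q$. For other terminology we follow \cite{om}.

\section{Strongly $s$-regular $\z$-lattices}

This section contains the definition, the only consequence of it that we use, and the classical results that we quote.

\begin{defn}[{\cite[Definition 2.1]{ko}}]\label{def}
Let $L$ be a $\z$-lattice of rank $k\ge2$ representing a nonzero square. For a prime $p\nmid 2dL$, let $\e_p$ be the Legendre symbol of $(-1)^{\lfloor k/2\rfloor}2^kdL$ modulo $p$, and put
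$$
h_p(\mu)=
\begin{cases}
\displaystyle\sum_{t=0}^{2\mu}\e_p^t\,p^{\frac{(k-2)t}2} &\text{for even $k$},\\[0.45cm]
\displaystyle\sum_{t=0}^{\mu}p^{(k-2)t}-\e_p\,p^{\frac{k-3}2}\sum_{t=0}^{\mu-1}p^{(k-2)t} &\text{for odd $k$}.
\end{cases}
$$
Then $L$ is {\it strongly $s$-regular} if
\begin{equation}\label{reg}
r(n_1^2n_2^2,L)=r(n_1^2,L)\prod_{p\mid n_2}h_p(\ord_p(n_2))
\end{equation}
for all positive integers $n_1,n_2$ such that every prime factor of $n_1$ divides $2dL$ and $(n_2,2dL)=1$.
\end{defn}

\begin{rmk}
(i) In \cite{ko} the symbol $\e_p$ is printed without the factor $2^k$. This matters only for odd $k$, where the factor is needed to match Hurwitz's formula. For $k\ge3$ we use nothing about $\e_p$ except that it is $\pm1$, so our results hold under either convention.

\noindent (ii) As in \cite[Definition 2.1]{ko}, equation \eqref{reg} is required also when $r(n_1^2,L)=0$. Otherwise the finiteness theorem would fail: the forms $9x^2+xy+cy^2$ with $c>9$ odd and $36c-1$ prime have minimum $9$ and represent none of the numbers $n_1^2$.
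\end{rmk}

\begin{lem}\label{many}
Let $L$ be a strongly $s$-regular $\z$-lattice of rank $k$, let $m=m_s(L)$, and let $p\nmid 2dL$ be a prime.
\begin{itemize}
\item[(i)] If $k=2$ and $\left(\frac{-dL}p\right)=1$, then $r(m^2p^2,L)\ge 6$.
\item[(ii)] If $k\ge3$, then $r(m^2p^{2\mu},L)-r(m^2,L)\ge p^{(k-2)\mu}$ for every $\mu\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Write $m=n_1n_2$ as in Definition \ref{def}. Then $r(n_1^2,L)\ne0$ by \eqref{reg}, and so $m=n_1$ by minimality. Hence $r(m^2p^{2\mu},L)=r(m^2,L)h_p(\mu)$, where $r(m^2,L)\ge2$. In case (i) we have $h_p(1)=3$. In case (ii) we have $\lfloor k/2\rfloor-1\le k-3$, and for either parity of $k$,
$$
h_p(\mu)-1=\left(p^{k-2}\pm p^{\lfloor k/2\rfloor-1}\right)\sum_{t=0}^{\mu-1}p^{(k-2)t}\ge\frac12\,p^{(k-2)\mu}.
$$
Both assertions follow.
\end{proof}

Let $\tau(n)$ be the number of positive divisors of $n$, and let $\theta(x)$ be the sum of $\log p$ over the primes $p\le x$. We quote four textbook results; see \cite[103:4]{om} for the first, \cite[Chapter 2]{mv} for the next two, and \cite[Theorem 11.14]{mv} for the last.
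\begin{itemize}
\item (Hermite) The $\z$-lattices of given rank and bounded discriminant lie in finitely many isometry classes.
\item (Chebyshev) $x\ll\theta(x)\ll x$ for $x\ge2$.
\item (Divisor bound) $\tau(n)\ll_\delta n^{\delta}$ for every $\delta>0$.
\item (Siegel) If $\chi$ is a real nonprincipal character modulo $q$, primitive or not, then $\mathcal L(1,\chi):=\sum_{a\ge1}\chi(a)/a\gg_\delta q^{-\delta}$ for every $\delta>0$.
\end{itemize}
The last two are needed only in rank two.

\section{Strongly $s$-regular $\z$-lattices of rank two}

Throughout this section, $L$ is a strongly $s$-regular binary $\z$-lattice, $m=m_s(L)$ and $d=dL$. Let $\chi$ be the Kronecker symbol $\left(\frac{-4d}{\cdot}\right)$, which is a real nonprincipal character modulo $4d$.

\begin{lem}\label{gram}
If a positive integer $n$ has a prime factor $p$ with $\chi(p)=1$, then there are integers $b$ and $j\ge1$ such that
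$$
(2m^2n-b)(2m^2n+b)=dj^2.
$$
\end{lem}

\begin{proof}
Take $v\in L$ with $Q(v)=m^2$. By Lemma \ref{many}(i), there is a vector $x\ne\pm pv$ in $L$ with $Q(x)=m^2p^2$. Then $v$ and $y=(n/p)x$ are linearly independent. If $j$ is the index of $\z v+\z y$ in $L$ and $b=2B(v,y)$, then $dj^2=4Q(v)Q(y)-b^2=4m^4n^2-b^2$.
\end{proof}

\begin{thm}\label{binary}
For each $m\ge1$, the strongly $s$-regular binary $\z$-lattices $L$ with $m_s(L)=m$ lie in finitely many isometry classes.
\end{thm}

\begin{proof}
By Hermite's theorem it suffices to bound $d$. Implied constants may depend on $m$. Put $\delta=1/8$, $X=d^3$ and $\rho(n)=\sum_{a\mid n}\chi(a)$. The sum of $\chi$ over any interval is $O(d)$, so $\sum_{a>\sqrt X}\chi(a)/a=O(d/\sqrt X)$ by partial summation. Hence
\begin{equation}\label{hyp}
\begin{aligned}
\sum_{n\le X}\rho(n)&=\sum_{a\le\sqrt X}\chi(a)\left\lfloor\frac Xa\right\rfloor+\sum_{c\le\sqrt X}\ \sum_{\sqrt X<a\le X/c}\chi(a)\\
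&=X\mathcal L(1,\chi)+O(d\sqrt X)=d^3\mathcal L(1,\chi)+O(d^{5/2}).
\end{aligned}
\end{equation}

We now count the integers $n\le X$ with $\rho(n)\ne0$. Since $\rho$ is multiplicative, each prime $q$ with $\chi(q)=-1$ divides such an $n$ to an even power. So either $n$ is a square times a divisor of $2d$, or Lemma \ref{gram} applies to $n$. In the second case $j\le 2m^2X/\sqrt d$, and $4m^2n$ is the sum of two complementary positive divisors of $dj^2$. By the divisor bound, the number of these integers $n$ is therefore at most
$$
\tau(2d)\sqrt X+\sum_{j\le 2m^2d^{5/2}}\tau(dj^2)\ll d^{5/2+\delta},
$$
and each of them has $|\rho(n)|\le\tau(n)\ll d^{\delta}$. Now Siegel's theorem and \eqref{hyp} give
$$
d^{-\delta}\ll\mathcal L(1,\chi)\ll d^{-1/2+2\delta}.
$$
Thus $d^{1/8}\ll1$.
\end{proof}

\begin{rmk}
(i) Some input of class number type cannot be avoided here. A binary lattice of class number one that represents $1$ is strongly $s$-regular, by the Minkowski--Siegel formula. So the case $m=1$ of Theorem \ref{binary} already contains Chowla's theorem \cite{ch} that only finitely many negative discriminants have one class in each genus.

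\noindent (ii) Siegel's theorem is the only ineffective step. Following the recent exclusion of Landau--Siegel zeros \cite{oa}, an effective lower bound for $\mathcal L(1,\chi)$ can be used in its place; see \cite[Corollary 3]{gr}. Our proof does not depend on these preprints.
\end{rmk}

\section{Strongly $s$-regular $\z$-lattices of rank at least three}

For a $\z$-lattice $L$, a positive integer $m$ and a prime $p>2m+1$, put
$$
S=\{x\in L\setminus pL: Q(x)=m^2p^2\},
$$
so that $|S|=r(m^2p^2,L)-r(m^2,L)$. Every $x\in S$ spans an isotropic line in the quadratic space $L/pL$ over $\mathbb F_p$. No regularity is assumed in the next two lemmas.

\begin{lem}\label{inj}
If $x,y\in S$ span the same line in $L/pL$ and $x-y\in(2m+1)L$, then $x=y$.
\end{lem}

\begin{proof}
There is an integer $a$ prime to $p$ with $y-ax\in pL$. Then $p^2$ divides
$$
Q(y-ax)=(1+a^2)m^2p^2-a\cdot2B(x,y).
$$
So $p^2$ divides $2B(x,y)$, and hence also $Q(x-y)=2m^2p^2-2B(x,y)$. By assumption, $Q(x-y)$ is divisible by $(2m+1)^2$ as well, and therefore by $(2m+1)^2p^2$. But $Q(x-y)\le(2mp)^2$ by the triangle inequality. Thus $Q(x-y)=0$.
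\end{proof}

\begin{lem}\label{span}
Suppose that $L$ has rank $k\ge3$ and that $p\nmid dL$. If $|S|>3(2m+1)^kp^{k-3}$, then $S$ contains $k$ linearly independent vectors.
\end{lem}

\begin{proof}
If not, the image of $S$ in $L/pL$ lies in a hyperplane $W$. Since $L/pL$ is nondegenerate and $\dim W=k-1>k/2$, there is a $w\in W$ with $Q(w)\ne0$. On each of the $p^{k-2}$ cosets of $\mathbb F_pw$ in $W$, the form $Q$ has at most two zeros. Hence $W$ contains at most $2p^{k-2}/(p-1)\le3p^{k-3}$ isotropic lines. By Lemma \ref{inj}, each line is spanned by at most $(2m+1)^k$ elements of $S$. This contradicts the assumption on $|S|$.
\end{proof}

\begin{thm}\label{main}
For all $k\ge3$ and $m\ge1$, the strongly $s$-regular $\z$-lattices $L$ of rank $k$ with $m_s(L)=m$ lie in finitely many isometry classes.
\end{thm}

\begin{proof}
Put $M=3(2m+1)^k$, and let $p$ be the least prime greater than $M$ that does not divide $dL$. By Lemma \ref{many}(ii), we have $|S|\ge p^{k-2}>Mp^{k-3}$. So $S$ contains linearly independent vectors $y_1,\dots,y_k$ by Lemma \ref{span}, and Hadamard's inequality gives
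\begin{equation}\label{disc}
dL\le\det(2B(y_i,y_j))\le(2m^2p^2)^k.
\end{equation}
All primes strictly between $M$ and $p$ divide $dL$. Therefore
\begin{equation}\label{cheb}
\theta(p)\le\theta(M)+\log p+k\log(2m^2p^2).
\end{equation}
Since $\theta(p)\gg p$, this bounds $p$ in terms of $k$ and $m$. Then \eqref{disc} bounds $dL$, and Hermite's theorem applies.
\end{proof}

This completes the proof of the theorem of Kim and Oh. Since $M$ grows only exponentially with $k$, a little more work removes the restriction on the rank.

\begin{cor}\label{allranks}
There is an absolute constant $C$ such that every strongly $s$-regular $\z$-lattice $L$ of rank $k\ge3$ with $m_s(L)=m$ satisfies
$$
dL\le\left(Cm(2m+1)^k\right)^{2k}\quad\text{and}\quad k\le Cm^{10}.
$$
In particular, for each $m$, the strongly $s$-regular $\z$-lattices of all ranks $k\ge2$ with $m_s(L)=m$ lie in finitely many isometry classes.
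\end{cor}

\begin{proof}
We keep the notation of the last proof; implied constants are now absolute. From $p>M$ we get $(2m^2)^k<p^2$ and $k<\log p$. So \eqref{cheb} yields
$$
\theta(p)\le\theta(M)+3\log p+2(\log p)^2,
$$
and $p\ll M$ by Chebyshev's estimates. The bound for $dL$ now follows from \eqref{disc}.

Rounding coordinates with respect to $y_1,\dots,y_k$ shows that every point of the Euclidean space $L\otimes\mathbb R$ is within distance $kmp\le mp^2$ of $L$. Hence the Voronoi cells of the vectors $x\in L$ with $Q(x)=m^2p^4$ lie in the ball of radius $2mp^2$ about the origin. By Lemma \ref{many}(ii) there are at least $p^{2k-4}$ such cells. They have disjoint interiors, and each has volume $(2^{-k}dL)^{1/2}\ge2^{-k/2}$. The unit ball has volume $\pi^{k/2}/\Gamma(\frac k2+1)\le(2\pi e/k)^{k/2}$, so
$$
2^{-k/2}p^{2k-4}\le\left(\frac{2\pi e}k\right)^{k/2}(2mp^2)^k,
$$
that is, $k\le16\pi e\,m^2p^{8/k}$. Since $p\ll M$ implies $p^{1/k}\ll m$, we obtain $k\ll m^{10}$. The last assertion follows from this bound and Theorems \ref{binary} and \ref{main}.
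\end{proof}

\end{document}
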